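\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}{\wedge}

\begin{document}

\title[Koszulity of Milnor K-theory modulo $p$]{The Koszul property of Milnor K-theory modulo $p$ for Sylow fields of $p$-rank at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $p$ with $[F:F^p]\le p^3$ all of whose finite extensions have $p$-power degree. We prove that $K^M_*(F)/p$ is a Koszul algebra. We also show that the Koszul property passes from an arbitrary field of characteristic $p$ to every henselian discretely valued field of characteristic $0$ that has it as residue field and contains the $p$-th roots of unity. Positselski's Koszulity conjecture follows for the Sylow pro-$p$ subgroups of the absolute Galois groups of all henselian discretely valued fields of mixed characteristic whose residue field has $p$-rank at most three.
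\end{abstract}

\maketitle

\section{Introduction}

A basic problem about absolute Galois groups is to find the restrictions that their cohomology algebras satisfy. If a field $K$ contains a primitive $p$-th root of unity, then $H^*(K,\FF_p)$ is the quadratic algebra $k_*(K):=K^M_*(K)/p$, and Positselski conjectured that this algebra is Koszul \cite{PV,Pos05}. The same question for $p$ equal to the characteristic arises in the study of mixed Tate motives with finite coefficients \cite{Pos11}. We treat imperfect fields of characteristic $p$, and valued fields having them as residue fields, by means of differential forms. In Theorem \ref{main} we prove that $k_*(F)$ is Koszul if $[F:F^p]\le p^3$ and the absolute Galois group of $F$ is a pro-$p$ group. The decisive step is a simultaneous factorization of two logarithmic $2$-forms, Proposition \ref{link}. Theorem \ref{hens} carries the Koszul property over to characteristic $0$, with no restriction on the residue field. The resulting cases of Positselski's conjecture are stated in Corollary \ref{sylow}. All of this holds for every prime $p$.

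The conjecture is known for local and global fields \cite{Pos14} and for maximal pro-$p$ Galois groups of elementary type \cite{MPPT}. By the recent preprint \cite{ETC}, the latter class includes all finitely generated ones. The imperfect fields and the valued fields with imperfect residue field considered here have infinitely many classes modulo $p$-th powers, so these results do not apply to them.

We do not settle the conjecture in general. In particular, we prove nothing new in characteristic $p$ for $p$-rank four or more, and Theorem \ref{main} does not cover finitely generated imperfect fields themselves, only the fixed fields of their Sylow subgroups.

\section{Basic facts on Koszul algebras and differential forms}

We refer to \cite{PP} for Koszul algebras and to \cite{BK,Kat82a} for differential forms.

An algebra $R$ is always nonnegatively graded and graded commutative, with $R_0=k$ a field. Modules are graded right modules that are bounded below, and $M(j)_n:=M_{n+j}$. We make no finiteness assumptions. A module $M$ is \emph{$d$-linear} if $\Tor_i^R(M,k)$ is concentrated in degree $i+d$ for every $i$. The algebra $R$ is \emph{Koszul} if $k$ is $0$-linear. In that case every module concentrated in degree $d$ is $d$-linear. If $V$ is a vector space placed in degree $d$ and $V\otimes_kR\to M$ is surjective with $(d+1)$-linear kernel, then $M$ is $d$-linear.

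The first lemma is a variant of the standard criteria in \cite[Ch.~2, \S5]{PP}.

\begin{lem}\label{sq}
Let $R\to B$ be a surjection of algebras whose kernel $I$ satisfies $I^2=0$ and is a $1$-linear $B$-module. Then every $d$-linear $B$-module is $d$-linear over $R$. In particular, if $B$ is Koszul, so is $R$.
\end{lem}

\begin{proof}
For a $B$-module $M$ we have the change of rings spectral sequence
\[
\Tor^B_s\bigl(M,\Tor^R_t(B,k)\bigr)\Longrightarrow \Tor^R_{s+t}(M,k).
\]
Assume that $\Tor_t^R(B,k)$ is concentrated in degree $t$ for all $t\le i$, which is true for $i=0$. These $B$-modules are then sums of copies of $k(-t)$. Hence, if $M$ is $d$-linear over $B$, the group $\Tor_i^R(M,k)$ is concentrated in degree $i+d$. Taking $M=I$, we find that $\Tor^R_{i+1}(B,k)\cong\Tor_i^R(I,k)$ is concentrated in degree $i+1$. So the assumption holds for all $i$, and the lemma follows.
\end{proof}

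\begin{lem}\label{two}
Let $R$ be Koszul and let $N\to M$ be a homomorphism of modules concentrated in degrees $d$ and $d+1$. If $N$ is $d$-linear and $N_{d+1}\to M_{d+1}$ is surjective, then $M$ is $d$-linear.
\end{lem}

\begin{proof}
The submodule $M_{d+1}$ is $(d+1)$-linear and $M/M_{d+1}$ is $d$-linear. Thus $\Tor_i(M,k)$ lives in degrees $i+d$ and $i+d+1$, and its part of degree $i+d+1$ is the image of $\Tor_i(M_{d+1},k)$. Since $N_{d+1}\to M_{d+1}$ is a split surjection of modules, that part is also the image of $\Tor_i(N_{d+1},k)$. But this last map factors through $\Tor_i(N,k)_{i+d+1}=0$.
\end{proof}

Now let $F$ be a field of characteristic $p$. Its \emph{$p$-rank} is $r$ if $[F:F^p]=p^r$. For a field $E$ with $F^p\subset E\subset F$, let $\nu(F/E)=\bigoplus_n\nu_n(F/E)$ be the subring of $\Omega^*_{F/E}$ generated by the forms $\dlog x=dx/x$, and put $\nu(F):=\nu(F/F^p)$. The theorem of Bloch, Gabber and Kato \cite[Theorem 2.1]{BK} gives
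\[
k_*(F)\cong\nu(F),\qquad \{x_1,\dots,x_n\}\mapsto \dlog x_1\w\dots\w\dlog x_n .
\]
The inverse Cartier operator $\Phi:\Omega^n_{F/E}\to\Omega^n_{F/E}/d\Omega^{n-1}_{F/E}$ sends $f\dlog x_1\w\dots\w\dlog x_n$ to the class of $f^p\dlog x_1\w\dots\w\dlog x_n$. It maps every element of $\nu_n(F/E)$ to its own class.

Let $b_1,\dots,b_n$ be a $p$-basis of $F/E$. Expand $f\in F$ over $E$ in the monomials $b_1^{i_1}\cdots b_n^{i_n}$ with $0\le i_j<p$, and let $f_0\in E$ be the constant term. The form $\omega=f\dlog b_1\w\dots\w\dlog b_n$ is exact if and only if $f_0=0$. Therefore
\begin{equation}\label{const}
\omega\in\nu_n(F/E)\quad\Longrightarrow\quad f^p=f_0 .
\end{equation}
In particular, a nonzero logarithmic form of top degree is not exact.

For the next lemma, fix a $p$-basis $b_1,\dots,b_r$ of $F/F^p$ and put $F_j:=F^p(b_1,\dots,b_j)$. Order the increasing $n$-tuples $\alpha$ of indices lexicographically. Write $\theta_\alpha:=\dlog b_{\alpha(1)}\w\dots\w\dlog b_{\alpha(n)}$, and let $\Omega^n_{<\alpha}$ be the span of the $\theta_\beta$ with $\beta<\alpha$.

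\begin{lem}[{\cite[Lemma 2]{Kat82a}}]\label{kato}
Assume $F^{p-1}=F$. If $u\in F^*$ satisfies $(u^p-u)\theta_\alpha\in d\Omega_F^{n-1}+\Omega^n_{<\alpha}$, then there are $a_i\in F_{\alpha(i)}^*$ with
\[
u\,\theta_\alpha\equiv\dlog a_1\w\dots\w\dlog a_n \mod \Omega^n_{<\alpha}.
\]
\end{lem}

Part (i) of the following consequence was proved for $p=2$ by Sobiech \cite[Section 5]{Sob}, and we use his argument.

\begin{lem}\label{ker}
Assume that $F^{p-1}=F$ and that $F$ has finite $p$-rank. Let $F^p\subset E\subset L\subset F$ be fields.
\begin{enumerate}
\item[(i)] The kernel of $\nu(F/E)\to\nu(F/L)$ is the ideal generated by $\dlog L^*$.
\item[(ii)] If $[E:F^p]=[L:E]=p$, then every sum of forms $\dlog x\w\dlog y\in\nu_2(F)$ with $x,y\in L^*$ equals a single form $\dlog e\w\dlog u$ with $e\in E^*$ and $u\in L^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\nu(F)\to\nu(F/E)$ is surjective, we may take $E=F^p$. Choose the $p$-basis so that $L=F_m$. A form $\omega\in\nu_n(F)$ vanishes in $\Omega^n_{F/L}$ exactly when all $\theta_\alpha$ occurring in it have $\alpha(1)\le m$. If $\omega\neq0$ is such a form, its leading term $u\theta_\alpha$ satisfies the hypothesis of Lemma \ref{kato}. Subtracting $\dlog a_1\w\dots\w\dlog a_n$, where $a_1\in F_{\alpha(1)}^*\subset L^*$, lowers the leading index. We conclude by induction.

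(ii) Choose the $p$-basis so that $E=F_1$ and $L=F_2$. The sum is a multiple of $\theta_\alpha$ for $\alpha=(1,2)$, and $\Omega^2_{<\alpha}=0$. Now apply Lemma \ref{kato}.
\end{proof}

We call a field \emph{$p$-special} if all its finite extensions have $p$-power degree. The fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of a field of characteristic $p$ is $p$-special, and it has the same $p$-rank as that field. If $F$ is $p$-special, then $F^{p-1}=F$. Every field $E$ between $F^p$ and $F$ is then $p$-special as well, since it has the same absolute Galois group.

\section{The algebra $\nu(F/E)$ for extensions of degree $p^2$}

In this section $F$ is $p$-special of finite $p$-rank and $F^p\subset E\subset F$. We first show that $\nu(F/E)$ is Koszul when $[F:E]\le p^2$. After that we factor pairs of forms in $\nu_2(F/E)$.

\begin{pro}\label{rank2}
If $[F:E]\le p^2$, then $\nu(F/E)$ is Koszul. If $[F:E]=p^2$ and $L$ is an intermediate field with $[L:E]=p$, then $\nu(F/L)$ is a $0$-linear $\nu(F/E)$-module.
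\end{pro}

\begin{proof}
An algebra concentrated in degrees $0$ and $1$ is Koszul, by its bar complex. This settles the case $[F:E]\le p$.

Let $[F:E]=p^2$, and put $D:=\nu(F/L)=\FF_p\oplus D_1$. By Lemma \ref{ker}(i), the kernel $J$ of $\nu(F/E)\to D$ is generated by $V:=\dlog L^*$. All elements of $V$ are proportional in $\Omega^1_{F/E}$, so $J^2=0$ and $J$ is a $D$-module. The kernel of the surjection $V\otimes D\to J$ is concentrated in degree $2$. Hence $J$ is $1$-linear over $D$. Both claims now follow from Lemma \ref{sq}.
\end{proof}

We need two auxiliary results. The first is a bihomogeneous version of Pfister's theorem on systems of forms over $p$-special fields \cite{Pfi}.

\begin{lem}\label{zero}
Let $g_1,\dots,g_{2m}$ be bihomogeneous polynomials on $\PP^m_E\times\PP^m_E$ of bidegrees $(j_i,k_i)$. If the coefficient of $X^mY^m$ in $\prod_i(j_iX+k_iY)$ is prime to $p$, then they have a common zero over $E$.
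\end{lem}

\begin{proof}
The $g_i$ form a section of $\bigoplus_i\mathcal O(j_i,k_i)$. Its localized top Chern class \cite[Proposition 14.1]{Ful} is a zero-cycle class on the zero scheme, and its degree is the given coefficient. So the zero scheme has a closed point of degree prime to $p$. This point is rational because $E$ is $p$-special.
\end{proof}

The second is a special case of Cartier's description of logarithmic derivatives.

\begin{lem}\label{cart}
Let $x\in F\setminus E$ and let $f=\sum_{j=0}^{p-1}f_jx^j$ with $f_j\in E$. If $f^p=f_0$, then $f\dlog x=\dlog u$ in $\Omega^1_{F/E}$ for some $u\in E(x)^*$.
\end{lem}

\begin{proof}
Let $\delta=x\,d/dx$, acting on $E(x)$. Then $\delta^p=\delta$ and $\delta^{p-1}(f)=f-f_0$. Jacobson's formula gives
\[
(\delta-f)^p=\delta^p-f^p-\delta^{p-1}(f)=\delta-f .
\]
So the $E$-linear operator $\delta-f$ has an eigenvector $v$ with an eigenvalue $i\in\{0,\dots,p-1\}$. Then $u:=vx^{-i}$ satisfies $\delta u=fu$.
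\end{proof}

In characteristic $2$, common slots of bilinear Pfister forms can be found by linear algebra over the field of squares, as in \cite{Cha}. For general $p$ the conditions are not linear. Moreover, we need more than a common slot: the two remaining slots must lie in one extension of degree $p$.

\begin{pro}\label{link}
Let $[F:E]=p^2$ and $\omega,\omega'\in\nu_2(F/E)$. Then there are an intermediate field $L$ with $[L:E]=p$ and elements $u,u'\in L^*$ and $y\in F^*$ such that
\[
\omega=\dlog u\w\dlog y,\qquad \omega'=\dlog u'\w\dlog y .
\]
\end{pro}

\begin{proof}
We may assume $\omega\ne0$. Identify $\Omega^2_{F/E}/d\Omega^1_{F/E}$ with $E$. Let $\tau,\tau':F\to E$ be the $E$-linear maps that send $g$ to the classes of $g\omega$ and $g\omega'$. By \eqref{const} we have $\tau(1)\neq0$.

Put $m:=p(p-1)$. Since $m+1<p^2$, there is an $E$-subspace $U\subset F$ of dimension $m+1$ with $1\notin U$. On $\PP(U)\times\PP(U)$ consider the $2m$ equations
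\begin{equation}\label{sys}
\tau(x^jy^k)=\tau'(x^jy^k)=0\qquad(0\le j\le p-1,\ 1\le k\le p-1).
\end{equation}
They are bihomogeneous of bidegrees $(j,k)$. In $\FF_p[X,Y]$ we have $\prod_{j=0}^{p-1}(jX+kY)=kY(Y^{p-1}-X^{p-1})$, and therefore
\[
\prod_{k=1}^{p-1}\prod_{j=0}^{p-1}(jX+kY)^2=Y^{2p-2}\,(Y^{p-1}-X^{p-1})^{2p-2}.
\]
The coefficient of $X^mY^m$ on the right is $\pm\binom{2p-2}{p}$. By Lucas' theorem it is $\pm1$. So Lemma \ref{zero} gives nonzero $x,y\in U$ that satisfy \eqref{sys}.

As $1\notin U$, the field $L:=E(x)$ has degree $p$ over $E$. The equations say that $\tau$ vanishes on $Ly$. Since $\tau(1)\ne0$, it follows that $y\notin L$. Thus $x,y$ is a $p$-basis of $F/E$, and we can write
\[
\omega=f\dlog x\w\dlog y,\qquad f=\sum_{0\le j,k<p}f_{jk}x^jy^k\quad(f_{jk}\in E).
\]
By \eqref{sys}, the constant term of $x^jy^kf$ vanishes for all $j$ and all $1\le k\le p-1$. This means that $f_{jk}=0$ for $k\ne0$, so $f\in L$. We have $f^p=f_{00}$ by \eqref{const}, so Lemma \ref{cart} gives $f\dlog x=\dlog u$ with $u\in L^*$. The same argument applies to $\omega'$.
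\end{proof}

\section{The algebra $k_*(F)$ for fields of $p$-rank three}

Let $F$ be $p$-special with $[F:F^p]=p^3$. Fix $a\in F\setminus F^p$ and put
\[
E:=F^p(a),\qquad A:=\nu(F),\qquad B:=\nu(F/E),\qquad W:=\dlog E^*\subset A_1 .
\]
By Lemma \ref{ker}(i), the kernel $I$ of $A\to B$ is generated by $W$. Every element of $W$ is a multiple of $da$, so $I^2=0$ and $I$ is a $B$-module. Define the $B$-module $S$ by the exact sequence
\[
0\longrightarrow S\longrightarrow W\otimes B\longrightarrow I\longrightarrow0 .
\]
It is concentrated in degrees $2$ and $3$.

For a field $L$ with $E\subset L\subset F$ and $[L:E]=p$, we set
\[
V_L:=\dlog L^*\subset B_1,\qquad S_L:=S\cap(W\otimes V_L).
\]
Thus $S_L$ consists of the quadratic relations that involve only elements of $L$. These relations account for all of $S_3$.

\begin{lem}\label{rel}
We have $S_3=\sum_LS_L\cdot B_1$.
\end{lem}

\begin{proof}
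Let $S'\subset S_3$ be the right hand side. We first show that every element of $W\otimes B_2$ is congruent modulo $S'$ to a single tensor. It is enough to treat $w\otimes\omega+w'\otimes\omega'$.

By Proposition \ref{link} there are $L$, $v,v'\in V_L$ and $\eta\in B_1$ with $\omega=v\eta$ and $\omega'=v'\eta$. By Lemma \ref{ker}(ii), the image of $w\otimes v+w'\otimes v'$ in $A_2$ is also the image of one tensor $w''\otimes v''\in W\otimes V_L$. Hence
\[
w\otimes\omega+w'\otimes\omega'-w''\otimes v''\eta=(w\otimes v+w'\otimes v'-w''\otimes v'')\,\eta\in S_L\cdot B_1 .
\]

Now let $z\in S_3$. Then $z\equiv w\otimes\omega$ modulo $S'$ for some $w$ and $\omega$, and $w\otimes\omega$ lies in $S_3$. The form $w$ is a multiple of $da$, and multiplication by $da$ is an isomorphism $\Omega^2_{F/E}\to\Omega^3_F$. So $w=0$ or $\omega=0$, which gives $z\in S'$.
\end{proof}

\begin{pro}\label{lin}
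The $B$-module $I$ is $1$-linear.
\end{pro}

\begin{proof}
We have $V_L\cdot V_L=0$ in $B$, so $V_L$ annihilates $S_L$. By Lemma \ref{ker}(i), $B/V_LB=\nu(F/L)$. Multiplication therefore defines a homomorphism of $B$-modules
\[
N:=\bigoplus_LS_L\otimes\nu(F/L)\longrightarrow S .
\]
The module $N$ is concentrated in degrees $2$ and $3$. By Proposition \ref{rank2}, $B$ is Koszul and $N$ is $2$-linear. By Lemma \ref{rel}, the homomorphism is surjective in degree $3$. So $S$ is $2$-linear by Lemma \ref{two}, and hence $I$ is $1$-linear.
\end{proof}

\begin{theo}\label{main}
Let $F$ be a $p$-special field of characteristic $p$ with $[F:F^p]\le p^3$. Then $k_*(F)=K^M_*(F)/p$ is a Koszul algebra.
\end{theo}

\begin{proof}
For $[F:F^p]\le p^2$ this is Proposition \ref{rank2} with $E=F^p$. For $[F:F^p]=p^3$, the algebra $B$ is Koszul by Proposition \ref{rank2}, and the theorem follows from Proposition \ref{lin} and Lemma \ref{sq}.
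\end{proof}

\begin{rem}
(i) Propositions \ref{rank2} and \ref{link} use the hypothesis on $F$ to different extents. The first needs only $F^{p-1}=F$, so $k_*(F)$ is Koszul for all such fields of $p$-rank at most two. The second needs a rational solution of \eqref{sys}.

(ii) In $p$-rank four the module $S$ occupies three degrees, and Lemma \ref{two} no longer applies. One would also have to control the relations among the $S_L$.
\end{rem}

\section{Galois cohomology in mixed characteristic}

We now pass to characteristic $0$. In this section $F$ is an arbitrary field of characteristic $p$, and $A:=k_*(F)=\nu(F)$.

Let $\Omega:=\Omega^*_F$, and let $\mathcal B\subset Z\subset\Omega$ be the exact and the closed forms. Let $C:Z\to\Omega$ be the Cartier operator, and put $H:=\Omega/(1-C)Z$. Thus $H_n$ is the Kato--Milne group $H^{n+1}_p(F)$. All of these are $A$-modules under right multiplication. By \cite[\S2]{BK} we have exact sequences of $A$-modules
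\begin{gather}
0\to Z\to\Omega\xrightarrow{\,d\,}\mathcal B(1)\to0,\qquad 0\to\mathcal B\to Z\xrightarrow{\,C\,}\Omega\to0,\label{s1}\\
0\to A\to Z\xrightarrow{1-C}\Omega\to H\to0 .\label{s2}
\end{gather}

The first half of the next proof is the usual argument for algebra retracts in commutative algebra, compare \cite{Her}.

\begin{pro}\label{mods}
If $A$ is Koszul, then $\Omega$, $\Omega/Z$ and $H$ are $0$-linear $A$-modules.
\end{pro}

\begin{proof}
Put $R:=F\otimes_{\FF_p}A$. This is a Koszul $F$-algebra, and $\Tor^A_i(\Omega,\FF_p)=\Tor^R_i(\Omega,F)$. If $(b_j)$ is a $p$-basis of $F$, then $\Omega$ is the exterior $F$-algebra on the $\dlog b_j$. So the surjection of algebras $R\to\Omega$ has the section $\dlog b_j\mapsto1\otimes\dlog b_j$.

Let $P\to\Omega$ be a free resolution over $R$, and let $Q\to F$ be a free resolution over $\Omega$. Through the section and the sign rule, $P$ becomes a complex of $\Omega$-$R$-bimodules. Then $Q\otimes_\Omega P$ is a complex of free $R$-modules that is quasi-isomorphic to $Q\otimes_\Omega\Omega=Q$. So it resolves $F$. Forms of positive degree act as zero on $P\otimes_RF$, hence
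\[
(Q\otimes_\Omega P)\otimes_RF=(Q\otimes_\Omega F)\otimes_F(P\otimes_RF).
\]
By the K\"unneth formula, $\Tor_i^R(\Omega,F)$ is a graded direct summand of $\Tor_i^R(F,F)$. Thus $\Omega$ is $0$-linear.

For an $A$-module $M$ write $t^i_n(M):=\Tor^A_{n-i}(M,\FF_p)_n$. A short exact sequence of modules gives a long exact sequence in which $n$ is fixed and $i$ increases. Moreover $t^i_n(M(1))=t^{i+1}_{n+1}(M)$. A nonnegatively graded module is $0$-linear exactly when all $t^i_n$ with $i\ge1$ vanish.

Let $i\ge2$. Since $t^{i-1}_n(\Omega)=t^i_n(\Omega)=0$, the two sequences \eqref{s1} give
\[
t^i_{n+1}(\mathcal B)\cong t^i_n(Z)\cong t^i_n(\mathcal B)\qquad\text{for all }n .
\]
These groups are zero for $n<i$, so they are zero for all $n$. It follows that $\Omega/Z\cong\mathcal B(1)$ is $0$-linear.

Finally put $N:=(1-C)Z$. As $A$ is free, \eqref{s2} gives $t^i_n(N)=0$ for $i\ge2$. For $i\ge1$ the group $t^i_n(H)$ embeds in $t^{i+1}_n(N)$, so $H$ is $0$-linear.
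\end{proof}

\begin{lem}\label{pi}
Let $D=A\oplus A\xi$, where $\xi$ has degree $1$ and $\xi^2=0$.
\begin{enumerate}
\item[(i)] If $M$ is a $d$-linear $A$-module, then $M\otimes_AD$ is $d$-linear over $D$.
\item[(ii)] A $D$-module that is $d$-linear over $A$ is $d$-linear over $D$.
\end{enumerate}
In particular, if $A$ is Koszul, so is $D$.
\end{lem}

\begin{proof}
Part (i) holds because $D$ is free over $A$. For (ii), let $M$ be such a module and let $M'$ be the kernel of $M\otimes_AD\to M$. As an $A$-module, $M'\cong M(-1)$, so it is $(d+1)$-linear over $A$. The sequence
\[
\Tor_i^D(M\otimes_AD,\FF_p)\to\Tor_i^D(M,\FF_p)\to\Tor_{i-1}^D(M',\FF_p)
\]
is exact. The claim follows by induction on $i$, for all $M$ and $d$ at once.
\end{proof}

Let $K$ be a henselian discretely valued field of characteristic $0$ with residue field $F$, and assume that $K$ contains a primitive $p$-th root of unity $\zeta$. Let $\pi$ be a uniformizer and $\mathcal O$ the valuation ring, and let $e'$ be the valuation of $(\zeta-1)^p$. For $m\ge1$ let $U^m\subset k_*(K)$ be the ideal generated by the classes of $1+\pi^m\mathcal O$. Put $c_m:=\pi^m$ for $m<e'$ and $c_{e'}:=(\zeta-1)^p$. We use the following description, due to Kato and to Bloch and Kato.

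\begin{theo}[{\cite{Kat82b}, \cite[\S\S4--5]{BK}}]\label{bk}
We have $k_*(K)\cong H^*(K,\FF_p)$, $U^mU^{m'}\subset U^{m+m'}$ and $U^{e'+1}=0$. Lifting units gives $k_*(K)/U^1\cong A\oplus A\{\pi\}$. For $1\le m\le e'$ the formula
\[
x\dlog y_1\w\dots\w\dlog y_n\mapsto\{1+c_m\tilde x,\tilde y_1,\dots,\tilde y_n\},
\]
in which tildes denote lifts to $\mathcal O$, defines a map $\rho_m:\Omega(-1)\to U^m/U^{m+1}$.
\begin{enumerate}
\item[(i)] If $m<e'$ and $p\nmid m$, then $\rho_m$ is bijective.
\item[(ii)] If $m<e'$ and $p\mid m$, then $(\omega,\omega')\mapsto\rho_m(\omega)+\rho_m(\omega')\{\pi\}$ induces a bijection from $(\Omega/Z)(-1)\oplus(\Omega/Z)(-2)$ onto $U^m/U^{m+1}$.
\item[(iii)] If $m=e'$, the same map induces a bijection from $H(-1)\oplus H(-2)$ onto $U^{e'}$.
\end{enumerate}
\end{theo}

\begin{theo}\label{hens}
Let $K$ be a henselian discretely valued field of characteristic $0$ that contains a primitive $p$-th root of unity and has residue field $F$ of characteristic $p$. If $k_*(F)$ is Koszul, then $H^*(K,\FF_p)$ is Koszul.
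\end{theo}

\begin{proof}
Put $R_m:=k_*(K)/U^{m+1}$. The element $\{\pi,\pi\}=\{\pi,-1\}$ is zero for odd $p$ and lies in $U^1$ for $p=2$. So $R_0$ is the algebra $D$ of Lemma \ref{pi}, and it is Koszul.

For $m\ge1$, the kernel $U^m/U^{m+1}$ of $R_m\to R_{m-1}$ is annihilated by $U^1$. Hence it has square zero and is an $R_0$-module. The map $\rho_m$ is $A$-linear by its definition.

We claim that $U^m/U^{m+1}$ is $1$-linear over $R_0$. In case (i) of Theorem \ref{bk}, it is isomorphic to $\Omega(-1)$ as an $A$-module, and we apply Proposition \ref{mods} and Lemma \ref{pi}(ii). In cases (ii) and (iii), it is isomorphic to $(\Omega/Z)(-1)\otimes_AR_0$ and to $H(-1)\otimes_AR_0$ respectively, and we apply Proposition \ref{mods} and Lemma \ref{pi}(i).

We now show by induction on $m$ that every $d$-linear $R_0$-module is $d$-linear over $R_m$. If this holds for $m-1$, then $U^m/U^{m+1}$ is $1$-linear over $R_{m-1}$, and Lemma \ref{sq} gives the statement for $m$. Applying it to the module $\FF_p$ shows that $R_{e'}=k_*(K)$ is Koszul.
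\end{proof}

Together with Theorem \ref{main}, this gives our final result.

\begin{coro}\label{sylow}
Let $K$ be a henselian discretely valued field of characteristic $0$ whose residue field $F$ has characteristic $p$ and satisfies $[F:F^p]\le p^3$.
\begin{enumerate}
\item[(i)] If $F$ is $p$-special and $K$ contains a primitive $p$-th root of unity, then $H^*(K,\FF_p)$ is Koszul.
\item[(ii)] If $P$ is a Sylow pro-$p$ subgroup of the absolute Galois group of $K$, then $H^*(P,\FF_p)$ is Koszul.
\end{enumerate}
\end{coro}

\begin{proof}
Part (i) follows from Theorems \ref{main} and \ref{hens}.

For (ii), let $K'$ be the fixed field of $P$ and let $F'$ be its residue field. The finite subextensions of $K'/K$ have degree prime to $p$. So $F'/F$ is separable algebraic, and $F'$ has the same $p$-rank as $F$. Every finite separable extension of $F'$ lifts to an extension of $K'$ of the same degree, so $F'$ is $p$-special. Also $\zeta\in K'$, because $[K'(\zeta):K']$ divides $p-1$.

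Let $K_0$ be the maximal unramified subextension of $K'/K$. Then $K'$ is the filtered union of the finite extensions of $K_0(\zeta)$ that it contains. Each of these is henselian and discretely valued with residue field $F'$, so its cohomology algebra is Koszul by (i). Galois cohomology and $\Tor$ commute with filtered colimits, hence $H^*(P,\FF_p)=H^*(K',\FF_p)$ is Koszul.
\end{proof}

\begin{rem}
Part (ii) applies, for instance, to the henselization of $\mathbb Q_p(x_1,x_2,x_3)$ at the Gauss valuation. More generally, it applies to the henselization of the function field of any normal flat $\mathbb Z_p$-scheme of finite type and relative dimension at most three, at a component of its special fibre.
\end{rem}

\end{document}
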